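\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\TT{\mathcal{T}}
\newcommand\Isom{\mathrm{Isom}}
\newcommand\ti[1]{\widetilde{#1}}
\newcommand\cat[1]{\mathrm{CAT}(#1)}
\newcommand\abs[1]{\lvert #1\rvert}

\title[A short proof of Fuchsian domination]{A short proof of Fuchsian domination for $\cat{-1}$ surface group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An isometric action of a closed surface group of genus $g\ge2$ on a complete $\cat{-1}$ space is either strictly dominated by a Fuchsian representation, or Fuchsian on an invariant hyperbolic plane. We give a short proof of this theorem of Martin-Baillon. The total area of $4g-2$ comparison triangles tells the two cases apart. Strict domination comes from the intermediate value theorem, with no uniformization or Schwarz lemma, and rigidity comes from a maximum principle on a graph.
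\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed orientable surface of genus $g\ge2$ and $\Gamma=\pi_1(S)$. The holonomy $j:\Gamma\to\Isom(\HH^2)$ of a hyperbolic structure on $S$ is called a \emph{Fuchsian} representation. Given a metric space $X$ and a representation $\rho:\Gamma\to\Isom(X)$, a \emph{domination} of $\rho$ by $j$ is a $1$-Lipschitz map $f:\HH^2\to X$ with $f\circ j(\gamma)=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$. It is \emph{strict} if it is $c$-Lipschitz for some $c<1$. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Martin-Baillon \cite{MB}]\label{th:main}
Every representation $\rho:\Gamma\to\Isom(X)$, where $X$ is a complete $\cat{-1}$ space, admits a domination by a Fuchsian representation which is either strict or an isometric embedding.
\end{theorem}

Nothing is assumed about $\rho$, and $X$ need not be proper. When the domination is an isometric embedding, its image is an invariant hyperbolic plane on which $\rho$ is Fuchsian.

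The case $X=\HH^2$ was obtained by Gu\'eritaud, Kassel and Wolff \cite{GKW} through folded hyperbolic surfaces. Deroin and Tholozan \cite{DT} treated Riemannian targets with harmonic maps. Daskalopoulos, Mese, Sanders and Vdovina \cite{DMSV} used harmonic maps into metric spaces to treat convex cocompact actions. We refer to \cite{DT,MB} for the applications to anti-de Sitter $3$-manifolds and to the dimension of limit sets.

To our knowledge, the only earlier proof of the full statement is that of \cite{MB}. There a discrete harmonic map on a one-vertex triangulation yields a surface with a cone angle of at least $2\pi$. This surface is desingularized if necessary, uniformized, and compared with a smooth one by a strong form of Ahlfors' lemma. The equality case requires a modified proof of Reshetnyak's majorization theorem, applied in a space of directions, and ultrapowers if $X$ is not proper. Actions fixing a point at infinity need a separate argument.

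We keep the one-vertex triangulation and organize the proof around area. A point $x\in X$ assigns a hyperbolic comparison triangle to each face. Let $A(x)$ be the total area of these triangles, and let $A_0=(4g-4)\pi$ be the area of a hyperbolic structure on $S$.
\begin{itemize}
\item Suppose that $A(x)<A_0$ for some $x$. We multiply the hyperbolic cosines of all edge lengths by a common factor, until the area reaches $A_0$. The new triangles form a smooth hyperbolic surface, and an orthogonal projection contracts each of them strictly onto the old one.
\item Suppose that $A(x)\ge A_0$ for all $x$. Then the total edge length has a minimum. At a minimizer, one chain of inequalities shows that the triangles already form a smooth surface. A second chain shows that the resulting domination is isometric.
\end{itemize}
Apart from textbook comparison geometry, the only input is Reshetnyak's theorem for a single triangle of $X$.

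Several ingredients have earlier sources. From \cite{MB} we take the use of a one-vertex triangulation, the filling of its faces by majorization, and the idea that a minimizing position of the vertex forces an angle of at least $2\pi$. Surfaces glued from comparison triangles are familiar in the study of hyperbolic $3$-manifolds \cite{Bon}. Proposition~\ref{prop:critical} is the analogue for length of an inequality of Izeki and Nayatani \cite{IN} for energy. The deformation of edge lengths is due to Izmestiev \cite[Prop.~8 and Lemma~9]{Izm}. To prove an isoperimetric inequality, he lifts a vertex perpendicularly to each adjacent triangle until a cone angle becomes $2\pi$, and compares areas by projection. We lift the three vertices of a triangle in independent directions, which makes the projection a strict contraction and also covers flat triangles.

Section~\ref{sec:notions} collects the background. Section~\ref{sec:triang} studies triangulations of minimal length, and Section~\ref{sec:surf} builds hyperbolic surfaces and dominations. These are combined in Section~\ref{sec:proof}, and the isometric case is completed in Section~\ref{sec:rigidity}.

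\section{Notions of metric geometry}\label{sec:notions}

From now on $X$ is a complete $\cat{-1}$ space. We write $\abs{xy}$ or $\abs{x,y}$ for the distance and $[xy]$ for the geodesic between two points.

Triangles in $\HH^2$ are solid. Such a triangle is \emph{flat} if its vertices lie on a geodesic; they are allowed to coincide. The area of a triangle with sides $a,b,c$ lies in $[0,\pi)$ and is given by the classical formula
\begin{equation}\label{eq:area}
\cos\frac{\mathrm{Area}}{2}
=\frac{1+\cosh a+\cosh b+\cosh c}{4\cosh\frac a2\,\cosh\frac b2\,\cosh\frac c2}.
\end{equation}
In particular it is a continuous function of $(a,b,c)$, flat triangles included. If no side has length zero, it equals $\pi$ minus the sum of the angles.

The \emph{comparison triangle} of three points $x,y,z\in X$ is the triangle of $\HH^2$ with sides $\abs{xy},\abs{yz},\abs{zx}$. For $y,z\ne x$, let $\ti\angle_x(y,z)$ be its angle at the vertex corresponding to $x$. When $\abs{xy}$ and $\abs{xz}$ are fixed, this is a strictly increasing function of $\abs{yz}$. Let $\angle_x(y,z)\in[0,\pi]$ be the Alexandrov angle between $[xy]$ and $[xz]$. We use three facts from \cite{BH}.
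\begin{enumerate}
\item[(a)] The angles $\angle_x$ satisfy the triangle inequality, and $\angle_x\le\ti\angle_x$ \cite[I.1.14, II.1.7]{BH}.
\item[(b)] If $y,z\neq x$ and $x_t\in[xz]$ is at distance $t$ from $x$, then $\abs{x_ty}=\abs{xy}-t\cos\angle_x(z,y)+o(t)$ \cite[II.3.6]{BH}.
\item[(c)] For every isometry $\gamma$, the function $x\mapsto\abs{x,\gamma x}$ is convex \cite[II.2.2]{BH}.
\end{enumerate}

The next two lemmas are standard. We include their proofs for completeness.

\begin{lemma}\label{lem:min}
A continuous convex function $L:X\to[0,\infty)$ with bounded sublevel sets attains its infimum.
\end{lemma}

\begin{proof}
Fix $z\in X$, and let $z_k$ be its projection on the closed convex set $\{L\le\inf L+1/k\}$. By \cite[II.2.4]{BH} and the law of cosines, $\abs{z_kz_l}^2\le\abs{zz_l}^2-\abs{zz_k}^2$ for $l\ge k$. So the bounded sequence $\abs{zz_k}$ is nondecreasing, and $(z_k)$ is Cauchy. Its limit is a minimizer.
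\end{proof}

\begin{lemma}\label{lem:thin}
Given $M,\varepsilon>0$, there is $R$ with the following property. If $\abs{xx'}\le M$, $\abs{yy'}\le M$ and $\abs{x'y'}\ge R$, then the midpoint of $[x'y']$ is within $\varepsilon$ of $[xy]$.
\end{lemma}

\begin{proof}
Consider a triangle with vertices $a,b,c$ and $\abs{bc}\le M$. Let $p\in[ab]$ satisfy $\abs{pb}\ge M$, and let $p'\in[ac]$ satisfy $\abs{ap'}=\abs{ap}$. The law of cosines in the comparison triangle gives
\[
\cosh\abs{pp'}-1\le\frac{\sinh^2\abs{ap}}{\sinh\abs{ab}\sinh\abs{ac}}(\cosh M-1)\le e^{-\abs{pb}}(\cosh M-1).
\]
So $p$ is close to $[ac]$ when $\abs{pb}$ is large. Apply this to $(a,b,c)=(x',y',y)$, and then to $(a,b,c)=(y,x',x)$.
\end{proof}

Finally, we state the case of the majorization theorem that we need.

\begin{theorem}[Reshetnyak \cite{Res}, see also {\cite[8.12.4]{AKP}}]\label{th:resh}
Let $\Delta$ be the comparison triangle of $x,y,z\in X$. There is a $1$-Lipschitz map $\Delta\to X$ sending the vertices to $x,y,z$ and each side isometrically onto the corresponding geodesic.
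\end{theorem}

If $\Delta$ is flat, then $x,y,z$ lie on one geodesic and the statement is immediate.

\section{Minimal triangulation}\label{sec:triang}

We fix $\rho:\Gamma\to\Isom(X)$ and abbreviate $\rho(\gamma)x$ to $\gamma x$.

\subsection{Triangulation, area}

Cut the standard $4g$-gon along the diagonals issued from one corner. This gives a triangulation $\TT$ of $S$ with one vertex and $n=4g-2$ faces, in which every edge borders two distinct faces. We put
\[
A_0=(n-2)\pi=(4g-4)\pi.
\]

Let $\ti\TT$ be the lifted triangulation of the universal cover, and let $o$ be one of its vertices. List the other ends of the edges at $o$ in cyclic order as $\gamma_1o,\dots,\gamma_No$, with indices modulo $N=3n$. Each edge of $\TT$ has two ends, so there is an involution $i\mapsto\bar\imath$ with $\gamma_{\bar\imath}=\gamma_i^{-1}$. The $N$ faces $(o,\gamma_io,\gamma_{i+1}o)$ correspond to the $3n$ corners of the faces of $\TT$.

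Let $x\in X$. Give an edge of $\ti\TT$ from $\gamma o$ to $\gamma'o$ the length $\abs{\gamma x,\gamma'x}$. These lengths descend to $\TT$, so each face $\tau$ of $\TT$ has a comparison triangle $\Delta_\tau(x)$. Define
\[
A(x)=\sum_\tau\mathrm{Area}\,\Delta_\tau(x).
\]
If no edge has length zero, set $y_i=\gamma_ix$ and $\alpha_i=\ti\angle_x(y_i,y_{i+1})$. The $\alpha_i$ are all the angles of the triangles $\Delta_\tau(x)$, hence
\begin{equation}\label{eq:angle}
\theta:=\sum_{i=1}^N\alpha_i=n\pi-A(x)=2\pi+A_0-A(x).
\end{equation}

\subsection{Length, existence of a minimizer}

Consider twice the total edge length,
\[
L(x)=\sum_{i=1}^N\abs{x,\gamma_ix}.
\]
This function is continuous, and convex by (c).

\begin{propo}\label{prop:exist}
If $\inf_XA>0$, then $L$ has a minimizer.
\end{propo}

\begin{proof}
By Lemma~\ref{lem:min}, it suffices to show that each set $\{L\le M\}$ is bounded. Suppose that one is not, and let $\varepsilon>0$. Choose two points $x,y$ of this set at distance at least the constant $R$ of Lemma~\ref{lem:thin}, and let $m$ be their midpoint. Then $L(m)\le M$. Since $\gamma_im$ is the midpoint of $[\gamma_ix,\gamma_iy]$, it lies within $\varepsilon$ of $[xy]$.

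Thus the sides of each triangle $(m,\gamma_im,\gamma_{i+1}m)$ have length at most $M$, and differ by at most $2\varepsilon$ from those of a flat triangle. The area \eqref{eq:area} is uniformly continuous on bounded sets of side lengths. So $A(m)\to0$ as $\varepsilon\to0$, a contradiction.
\end{proof}

\subsection{Properties of a minimizer}

\begin{propo}\label{prop:critical}
If $x$ minimizes $L$ and no edge has length zero, then
\begin{equation}\label{eq:critical}
\sum_{i=1}^N\cos\angle_x(z,y_i)\le0\qquad\text{for every }z\ne x.
\end{equation}
\end{propo}

\begin{proof}
Let $m_i$ be the midpoint of $[xy_i]$, so that $m_i=\gamma_im_{\bar\imath}$. For every $y\in X$,
\[
\abs{y,\gamma_iy}\le\abs{ym_i}+\abs{m_i,\gamma_iy}=\abs{ym_i}+\abs{ym_{\bar\imath}}.
\]
Summing gives $L(y)\le2\sum_i\abs{ym_i}$, with equality at $y=x$. Therefore $x$ also minimizes $y\mapsto\sum_i\abs{ym_i}$. Now differentiate this function along $[xz]$, using (b).
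\end{proof}

\begin{propo}\label{prop:balanced}
Suppose that $x$ minimizes $L$ and that $A(x)\ge A_0$. Then $A(x)=A_0$ and no $\Delta_\tau(x)$ is flat. Moreover, unit vectors $u_1,\dots,u_N\in\R^2$ such that $u_{i+1}$ is $u_i$ rotated by $\alpha_i$ satisfy $\sum_iu_i=0$.
\end{propo}

\begin{proof}
Each of the $n$ triangles has area less than $\pi$ and $A(x)\ge(n-2)\pi$, so at most one is flat. As each edge borders two faces, no edge has length zero. By \eqref{eq:angle}, the number $\lambda=\theta/2\pi$ lies in $(0,1]$.

Choose unit vectors $u_i\in\R^2$ such that $u_{i+1}$ is $u_i$ rotated by $\alpha_i/\lambda$. They go exactly once around the circle. Let $\delta_{ik}\in[0,\pi]$ be the angle between $u_i$ and $u_k$. Applying (a) along the shorter of the two arcs from $u_i$ to $u_k$ gives $\angle_x(y_i,y_k)\le\lambda\delta_{ik}$. Now sum \eqref{eq:critical} over $z=y_1,\dots,y_N$:
\[
0\ \ge\ \sum_{i,k}\cos\angle_x(y_i,y_k)\ \ge\ \sum_{i,k}\cos(\lambda\delta_{ik})\ \ge\ \sum_{i,k}\cos\delta_{ik}\ =\ \Bigl\lVert\sum_iu_i\Bigr\rVert^2 .
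\]
Equality must hold throughout, and $\sum_iu_i=0$. In particular some $\delta_{ik}$ is positive, and $\cos(\lambda\delta_{ik})=\cos\delta_{ik}$ forces $\lambda=1$. By \eqref{eq:angle}, $A(x)=A_0$.

If a triangle were flat, some $\alpha_k$ would equal $\pi$, and all the $u_i$ would lie on a closed half-circle with ends $\pm u_k$. Their sum being zero, each would equal $\pm u_k$. Then every $\alpha_i$ would be $0$ or $\pi$, and every triangle would be flat, contrary to $A(x)=A_0$.
\end{proof}

\section{Triangulated hyperbolic surfaces}\label{sec:surf}

For $\ell\ge0$ and $r\ge0$, define $\ell_r\ge \ell$ by
\[
\cosh\ell_r=\cosh^2r\,\cosh\ell .
\]

\begin{lemma}\label{lem:lift}
Let $\Delta\subset\HH^2$ be a triangle, possibly flat, with sides $a,b,c$, and let $r>0$. There is a non-flat hyperbolic triangle $\Delta^r$ with sides $a_r,b_r,c_r$, and a map $P:\Delta^r\to\Delta$ with Lipschitz constant less than $1$. The map $P$ sends vertices and sides to the corresponding vertices and sides. In arclength from either endpoint, its restriction to a side depends only on $r$ and on the length of that side.
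\end{lemma}

\begin{proof}
We use the hyperboloid models $\HH^2\subset\R^{2,1}$ and $\HH^5\subset\R^{2,1}\oplus\R^3$, in which $\cosh\abs{vw}=-\langle v,w\rangle$. Let $v_1,v_2,v_3$ be the vertices of $\Delta$, let $e_1,e_2,e_3$ be an orthonormal basis of $\R^3$, and put
\[
w_i=(\cosh r)\,v_i+(\sinh r)\,e_i\in\HH^5 .
\]
For $i\ne k$ we have $\cosh\abs{w_iw_k}=\cosh^2r\,\cosh\abs{v_iv_k}$. The $w_i$ are linearly independent. So they span a non-flat triangle $\Delta^r$, with the required sides, in a totally geodesic plane of $\HH^5$. Its points are the unit vectors $\sum t_iw_i$ with $t_i\ge0$.

A point of $\HH^5\setminus\HH^2$ is uniquely of the form $(\cosh h)\,p+(\sinh h)\,\nu$ with $p\in\HH^2$, $h>0$ and $\nu\in\mathbb S^2\subset\R^3$. In these coordinates the metric is
\[
dh^2+\cosh^2h\;ds^2_{\HH^2}+\sinh^2h\;ds^2_{\mathbb S^2}.
\]
Let $P$ be the coordinate $p$, that is, the orthogonal projection on $\HH^2$. The triangle $\Delta^r$ misses $\HH^2$, because $\sum t_ie_i\ne0$. By compactness, $h\ge h_0>0$ on $\Delta^r$. As $\Delta^r$ is convex, $P$ is $(1/\cosh h_0)$-Lipschitz on it.

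Finally, $P$ sends $\sum t_iw_i$ to the unit vector proportional to $\sum t_iv_i$, so it maps $\Delta^r$ to $\Delta$. Let $\ell=\abs{v_iv_k}$. The point of $[w_iw_k]$ at distance $t$ from $w_i$ is sent to the point of $[v_iv_k]$ proportional to $\sinh(\ell_r-t)\,v_i+(\sinh t)\,v_k$. This proves the last two assertions.
\end{proof}

For $r=0$ we let $\Delta^0=\Delta$ and take $P$ to be the identity. Put
\[
A_r(x)=\sum_\tau\mathrm{Area}\,\Delta^r_\tau(x)\quad(r>0).
\]

\begin{propo}\label{prop:glue}
Let $x\in X$ and $r\ge0$. Suppose that the triangles $\Delta_\tau^r(x)$ are not flat and have total area $A_0$. Then they glue to a hyperbolic structure on $S$. Its holonomy $j$ dominates $\rho$ by a map $f$ with $f(o)=x$, and this domination is strict if $r>0$.
\end{propo}

\begin{proof}
Glue the triangles according to $\TT$, which is possible because $\ell_r$ depends only on $\ell$ and $r$. All their angles meet at the single vertex, and they add up to $n\pi-A_0=2\pi$. We thus obtain a smooth hyperbolic structure on $S$. Its universal cover is $\HH^2$, tiled by $\ti\TT$, and $\Gamma$ acts on it by the holonomy $j$.

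Choose one lift of each face $\tau$, with vertices $\gamma o,\gamma'o,\gamma''o$ say. On this lift, let $f$ be the composition
\[
\Delta^r_\tau(x)\xrightarrow{\ P\ }\Delta_\tau(x)\longrightarrow X,
\]
where the second map is given by Theorem~\ref{th:resh} for the points $\gamma x,\gamma'x,\gamma''x$. Extend $f$ to the other faces by equivariance. An edge $[\gamma o,\gamma'o]$ is mapped to $[\gamma x,\gamma'x]$ with a parametrization that depends only on $r$ and $\abs{\gamma x,\gamma'x}$. So the definitions agree on adjacent faces.

Let $c$ be the largest Lipschitz constant of the $n$ maps $P$. Then $c\le1$, and $c<1$ if $r>0$. Every segment of $\HH^2$ splits into finitely many segments contained in faces, so $f$ is $c$-Lipschitz.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Suppose first that $A(x)<A_0$ for some $x\in X$. By \eqref{eq:area}, the function $r\mapsto A_r(x)$ is continuous and tends to $A(x)$ as $r\to0$. As $r\to\infty$, the numerator in \eqref{eq:area} grows like $\cosh^2r$ and the denominator like $\cosh^3r$. So the area of each triangle tends to $\pi$, and $A_r(x)\to n\pi>A_0$. Hence $A_r(x)=A_0$ for some $r>0$. The triangles $\Delta^r_\tau(x)$ are not flat, by Lemma~\ref{lem:lift}, and Proposition~\ref{prop:glue} gives a strict domination.

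Suppose now that $A\ge A_0$ on all of $X$. By Proposition~\ref{prop:exist}, $L$ has a minimizer $x$. By Proposition~\ref{prop:balanced}, the triangles $\Delta_\tau(x)$ are not flat and have total area $A_0$. Proposition~\ref{prop:glue} with $r=0$ gives a Fuchsian representation $j$ and a domination $f$. It remains to see that this $f$ is an isometric embedding.

\section{Rigidity case}\label{sec:rigidity}

We keep the notation of the second case. Call a segment $[pq]\subset\HH^2$ \emph{taut} if $\abs{f(p)f(q)}=\abs{pq}$. This property is $\Gamma$-invariant. It passes to subsegments because $f$ is $1$-Lipschitz, and to limits because $f$ is continuous. The edges of $\ti\TT$ are taut by construction.

\begin{lemma}\label{lem:spread}
Let $p\in\HH^2$, and let $v,v'$ be adjacent vertices of $\ti\TT$. If $[pv]$ is taut, then so is $[pv']$.
\end{lemma}

\begin{proof}
By equivariance we may assume that $v=o$, and since edges are taut, that $p\ne o$. Put $z=f(p)$ and $\eta_i=\gamma_io$. We have $\abs{xz}=\abs{op}$, $\abs{xy_i}=\abs{o\eta_i}$ and $\abs{zy_i}\le\abs{p\eta_i}$. Therefore
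\[
\angle_x(z,y_i)\le\ti\angle_x(z,y_i)\le\angle_o(p,\eta_i),
\]
and the last inequality is an equality only if $[p\eta_i]$ is taut.

The unit vectors at $o$ pointing towards the $\eta_i$ make successive angles $\alpha_i$, so their sum is zero by Proposition~\ref{prop:balanced}. Together with \eqref{eq:critical}, this gives
\[
0\ \ge\ \sum_i\cos\angle_x(z,y_i)\ \ge\ \sum_i\cos\angle_o(p,\eta_i)\ =\ 0 .
\]
Equality holds term by term, so every $[p\eta_i]$ is taut.
\end{proof}

Take $p$ to be a vertex and start from the taut segment $[pp]$. The $1$-skeleton of $\ti\TT$ is connected, so Lemma~\ref{lem:spread} shows that every segment joining two vertices is taut.

Now let $p,q$ be any two distinct points of $\HH^2$. Every point of $\HH^2$ is at bounded distance from a vertex. So there are vertices $a_k$ and $b_k$ converging to the two ends of the line through $p$ and $q$. The taut segments $[a_kb_k]$ converge to this line, and thus have subsegments converging to $[pq]$. Hence $[pq]$ is taut. The map $f$ is an isometric embedding, and Theorem~\ref{th:main} is proved. \qed

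\end{document}
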